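\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PR}{\mathbf{PR}}
\newcommand{\lepr}{\le_{\mathrm{pr}}}
\newcommand{\eqpr}{\equiv_{\mathrm{pr}}}
\newcommand{\Ack}{\mathrm{Ack}}
\newcommand{\code}[1]{\ulcorner #1 \urcorner}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\num}[1]{\underline{#1}}

\title{One punctual degree does not make a structure\\ punctually categorical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A structure is punctually categorical if any two of its primitive recursive
copies on $\bN$ are related by an isomorphism that is primitive recursive in
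both directions. Melnikov and Ng asked whether, in the spirit of the Myhill
isomorphism theorem, it suffices to have a primitive recursive isomorphism each
way. They proved that it does for graphs.

We show that it does not suffice in general. The counterexample is an explicit
set with one binary operation. Each of its copies maps onto every other one by a
primitive recursive isomorphism. Up to two-way primitive recursive isomorphism,
however, there are infinitely many copies, and we classify them. We also show
that every counterexample must have infinitely many.
\end{abstract}

Myhill's isomorphism theorem merges two one-way translations into a reversible
one: subsets of $\bN$ that reduce to each other by computable injections differ
by a computable permutation~\cite{Myh55}. A similar problem appears when
algebraic structures are compared without unbounded search, since the inverse
of a primitive recursive bijection need not be primitive recursive. The setting
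is that of Kalimullin, Melnikov and Ng~\cite{KMN17,MN19}.

\begin{definition}
Let $\cA$ be a countably infinite structure in a finite signature. A
\emph{punctual copy} of $\cA$ is a structure with domain $\bN$, isomorphic to
$\cA$, whose operations and relations are primitive recursive.

For punctual copies $B$ and $C$, write $B \lepr C$ if some isomorphism from $B$
onto $C$ is primitive recursive. The classes of the induced equivalence $\eqpr$
are the \emph{punctual degrees} of $\cA$. They form a poset $\PR(\cA)$.

An isomorphism is \emph{punctual} if both it and its inverse are primitive
recursive. The \emph{punctual dimension} of $\cA$ is the number of its punctual
copies up to punctual isomorphism, and $\cA$ is \emph{punctually categorical}
if that number is $1$.
\end{definition}

A punctually categorical structure has exactly one punctual degree. The first
question below is due to Melnikov and Ng~\cite{MN19} (see also the
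survey~\cite{BDKM19}), and the second is its natural sequel.
\begin{enumerate}
\item If $\cA$ has exactly one punctual degree, is it punctually categorical?
\item Which punctual dimensions can a structure with one punctual degree have?
\end{enumerate}
The answer to the first question is positive for graphs~\cite{MN19}, for rigid
structures, and for finitely generated structures~\cite{BKMN20}. As far as we
know, the general case has remained open. As for the second, the dimension of a
graph or of a mono-unary structure is $1$ or infinite~\cite{DDHMN}, whereas
there are structures of dimension two~\cite{MN20}.

We settle both questions.

\begin{theorem}\label{thm:main}
There is a structure $\cS$, with a single binary operation as its signature,
that has exactly one punctual degree and infinite punctual dimension. More
generally, a structure with exactly one punctual degree has punctual dimension
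$1$ or infinite.
\end{theorem}

In Section~\ref{sec:one} we define $\cS$ and show that it has one degree. In
Section~\ref{sec:negative} we show that it is not punctually categorical, and
give a complete invariant for its copies. Section~\ref{sec:positive} rules out
the finite dimensions above $1$ and extends the counterexample to other posets
of degrees.

The method has parallels in Pradic's study of Myhill's theorem for the conatural
numbers~\cite{Pra25}, which does not deal with punctual structures. Two ideas
appear in both. One is to organize the problem around \emph{ladders}, infinite
chains that accumulate at a point at infinity~\cite[\S 2.1]{Pra25}. The other is
to build a map \emph{optimistically}~\cite[\S 3.2]{Pra25}: one acts as though a
certain event will never occur, and makes only commitments that can still be
honoured if it does. Here the optimistic guess is that the highest element seen
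so far is the point at infinity. We arrange that a whole infinite ladder fits
below any element, so a one-way isomorphism never has to wait for a higher one.
A two-way isomorphism does have to wait.

\subparagraph*{Foundational and notational preliminaries}
We reason classically and abbreviate ``primitive recursive'' to p.r. From now on,
\emph{copy} means punctual copy. We write $\tuple{x,y}$ for Cantor's pairing, so
that $\tuple{x,y} \ge \max(x,y)$. Besides closure of the p.r.\ functions under
bounded search and course-of-values recursion, we use two standard
facts~\cite[Chapter VIII]{Odi99}.
\begin{itemize}
\item[(F1)] Every p.r.\ function is computed by a Turing machine whose running
time is bounded by a p.r.\ function. Running a given machine for a given number
of steps is a p.r.\ operation.
\item[(F2)] The Ackermann--P\'eter function $\Ack$ is strictly increasing in both
arguments, has a p.r.\ graph, and satisfies
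$\Ack(k+1,x+1) = \Ack(k,\Ack(k+1,x))$. If $F$ is p.r., then for all large enough
$k$ we have $F(x) < \Ack(k,x)$ for every $x$.
\end{itemize}

\section{Background}

\subsection{Punctual copies}

It is convenient to describe copies on domains other than $\bN$. The next lemma
says when such a domain can be renumbered at no cost.

\begin{lemma}\label{lem:renumber}
Let $D \subseteq \bN$ be p.r. Suppose that, for some p.r.\ function $q$ and
every $n$, the set $D$ has at least $n$ elements below $q(n)$. Then the
increasing bijection $\bN \to D$ and its inverse are p.r.
\end{lemma}
\begin{proof}
The inverse sends $x$ to the number of elements of $D$ below $x$. The image of
$n$ is found by a search below $q(n+1)$.
\end{proof}

Let us also recall why Myhill's proof does not answer the first question. Given
$f : B \to C$ and $g : C \to B$, it matches each $x$ with $f((g \circ f)^m(x))$
for some $m \in \mathbb{Z}$ that depends on $x$. If $f$ and $g$ are
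isomorphisms, this preserves the properties of individual elements. It need not
preserve the relations between two elements whose exponents differ.

\subsection{Piecewise affine maps and ladders}

Let $Z$ be the set of continuous, strictly increasing maps
$z : [0,1] \to [0,\infty)$ such that $z(0) = 0$ and the graph of $z$ is a
polygonal line with finitely many vertices, all with rational coordinates. The
\emph{height} of $z$ is $|z| = z(1)$. We write $y \preceq z$, $y \prec z$ and
$y \sim z$ for $|y| \le |z|$, $|y| < |z|$ and $|y| = |z|$.

The set $M = \{ m \in Z \mid |m| \le 1\}$ is a monoid under composition, and it
acts on the right of $Z$ by $zm = z \circ m$. Let $a \in M$ be the map
$x \mapsto x/2$. We code each $z$ by a positive integer $\code{z}$ that lists its
endpoints and corners. The set of codes, the height, the action and the two
operations of the following lemma are then p.r.

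\begin{lemma}\label{lem:affine}
Let $y, z \in Z$ and $m, m', w \in M$.
\begin{enumerate}
\item We have $y \preceq z$ if and only if $y \in zM$. In that case there is a
unique element $z \backslash y$ of $M$ such that $y = z\,(z \backslash y)$.
\item We have $zm \preceq zm'$ if and only if $|m| \le |m'|$. In particular,
$zm \sim z$ when $|m| = 1$, and $zm \prec z$ otherwise.
\item For every rational $r$ with $|w| < r \le 1$, there is $E(w,r) \in M$ such
that $E(w,r)\,a = w$ and $|E(w,r)| = r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two items hold because $z$ is an increasing bijection from $[0,1]$ to
$[0,|z|]$, and $z \backslash y = z^{-1} \circ y$. For the third, let $E(w,r)$
send $x \le 1/2$ to $w(2x)$, and extend it affinely on $[1/2,1]$ so that it
takes the value $r$ at $1$.
\end{proof}

By the first item, the relations $\preceq$, $\prec$, $\sim$ and the operation
$\backslash$ are determined by the action. So they make sense in any right
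$M$-set isomorphic to $Z$, and the lemma holds there. The numerical height of an
element is not determined by the action.

\begin{definition}
In a right $M$-set isomorphic to $Z$, a \emph{ladder} is a sequence
$(v_j)_{j \in \bN}$ such that $v_j = v_{j+1}\, a$ for all $j$. It is
\emph{cofinal} if every element is $\preceq v_j$ for some $j$.
\end{definition}

For instance, the maps $x \mapsto 2^j x$ form a cofinal ladder in $Z$. The third
item of Lemma~\ref{lem:affine} lets the next rung of a ladder be placed as close
to the previous one as we like, so there are also ladders of bounded height.

\begin{lemma}\label{lem:ladderiso}
Let $(u_j)$ and $(v_j)$ be cofinal ladders in two right $M$-sets isomorphic to
$Z$. Then $u_j m \mapsto v_j m$ is a well-defined $M$-equivariant bijection
between them.
\end{lemma}
\begin{proof}
For $j \le k$ we have $u_j = u_k a^{k-j}$ and $v_j = v_k a^{k-j}$. By uniqueness
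of quotients,
\[ u_j m = u_k m' \iff a^{k-j} m = m' \iff v_j m = v_k m'. \]
So the map is well defined and injective. It is total and surjective because the
ladders are cofinal, and it is equivariant by its definition.
\end{proof}

\section{A structure with a single punctual degree}\label{sec:one}

\subsection{The structure and its numerals}

The structure is the $M$-set $Z$ together with a copy of $\bN$, whose elements
serve as names for the members of $M$. We must prevent a copy from displaying a
number without betraying which number it is. For this we use the following
function, which is p.r.\ by (F1):
\[
H(\tuple{e,x}, n) =
\begin{cases}
1 & \text{if machine $e$, on input $\tuple{e,x}$, outputs $0$ within $n$ steps,}\\
0 & \text{otherwise.}
\end{cases}
\]

\begin{definition}
The structure $\cS$ has as its domain the disjoint union of $\bN$ and $Z$. Its
binary operation $*$ is given, for $n, p \in \bN$ and $y, z \in Z$, by
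\[ 0 * n = n+1, \qquad (p+1) * n = H(p,n), \qquad n * z = 0, \]
\[
z * n = \begin{cases} zm & \text{if $n = \code{m}$ with $m \in M$,}\\
                      z & \text{otherwise,}\end{cases}
\qquad
z * y = \begin{cases} \code{z \backslash y} & \text{if $y \preceq z$,}\\
                      0 & \text{otherwise.}\end{cases}
\]
\end{definition}

Coding $n$ by $2n$ and $z$ by $2\code{z}+1$ shows, by Lemma~\ref{lem:renumber},
that $\cS$ has a copy.

The element $0$ is the only $x$ for which the sequence
$x,\; x*x,\; x*(x*x), \dots$ has no repetition. Indeed, if $x = p+1$ then the
later terms lie in $\{0,1\}$, and if $x \in Z$ then the third term is $x$. So
every automorphism of $\cS$ fixes $0$, hence fixes $\bN$ pointwise. Each copy $B$
therefore has canonical \emph{numerals} $\num{n}$. Its remaining elements form a
right $M$-set $Z_B$ isomorphic to $Z$, with action $bm = b * \num{\code{m}}$.

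\begin{lemma}\label{lem:isos}
The isomorphisms between two copies $B$ and $C$ of $\cS$ are exactly the maps
that send each numeral to the corresponding numeral and restrict to an
$M$-equivariant bijection $Z_B \to Z_C$.
\end{lemma}
\begin{proof}
Isomorphisms have this form by the discussion above. Conversely, such a map
plainly respects the first four clauses defining $*$. It respects the fifth
because $\preceq$ and $\backslash$ are determined by the action.
\end{proof}

The next lemma says that the numerals are punctually categorical by themselves.
Finitely generated structures with that property were first built
in~\cite{KMN17}, and arithmetical examples are given in~\cite{BGKVW}. We claim no
novelty for it, and prove it by the diagonal argument of the time hierarchy
theorem. Bear in mind that the elements of a copy are themselves natural numbers,
so they can be fed to a machine and compared with $<$.

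\begin{lemma}\label{lem:numerals}
In any copy $B$ of $\cS$, the map $n \mapsto \num{n}$, its range, and its inverse
on that range are p.r.
\end{lemma}
\begin{proof}
We may use $\num{0}$ as a constant. The map is then p.r.\ since
$\num{n+1} = \num{0} * \num{n}$, and its range is
$\{ b \mid \num{0} * b \neq \num{0}\}$. Consider the p.r.\ function
\[
\psi(\tuple{e,b}) =
\begin{cases}
0 & \text{if } \num{\tuple{e,b}+1} * b = \num{0},\\
1 & \text{otherwise.}
\end{cases}
\]
By (F1), some machine $e$ computes $\psi$ with a p.r.\ time bound $T$.

Let $b = \num{n}$ and $p = \tuple{e,b}$. Since $B$ is a copy of $\cS$, we have
$\num{p+1} * b = \num{H(p,n)}$, and so $\psi(p) = H(p,n)$. If $n \ge T(p)$, then
machine $e$ outputs $\psi(p)$ on input $p$ within $n$ steps, and the definition
of $H$ gives $H(p,n) = 1 - \psi(p)$. This is a contradiction. Hence
$n < T(\tuple{e,b})$, and $n$ can be recovered from $b$ by bounded search.
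\end{proof}

\begin{corollary}\label{cor:pr}
In any copy $B$ of $\cS$, the set $Z_B$, the action $Z_B \times M \to Z_B$, the
relation $\preceq$ and the quotient $\backslash$ (with values in $M$) are p.r.
\end{corollary}

\subsection{Two ladders in every copy}

Fix a copy $B$. Let $t_0$ be the numerically least element of $Z_B$, and set
\[
t_{s+1} = \begin{cases} s & \text{if $s \in Z_B$ and $t_s \prec s$,}\\
                        t_s & \text{otherwise.}\end{cases}
\]
We think of $t_s$ as the highest element seen before stage $s$. The map
$s \mapsto t_s$ is p.r., we have $t_s \preceq t_{s+1}$, and
\begin{equation}\label{eq:top}
b \preceq t_s \qquad \text{for all $b \in Z_B$ with $b < s$.}
\end{equation}
Call $s$ a \emph{record} if $t_s \prec t_{s+1}$, and let $R_B$ be the set of
records. This set is p.r. It is infinite because $Z$ has no highest element.

There may be very long gaps between records. Our first ladder ignores them. It
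keeps adding rungs below $t_s$, as if no higher element were ever going to
appear. When one does appear, the ladder jumps to the level of the old top.

\begin{lemma}[Optimistic ladder]\label{lem:optimistic}
There is a cofinal ladder $(v_s)$ in $Z_B$ such that $s \mapsto v_s$ is p.r.
\end{lemma}
\begin{proof}
We maintain the invariant $v_s \prec t_s$, starting from $v_0 = t_0\, a$. Given
$v_s$, put
\[ w = t_{s+1} \backslash v_s \qquad \text{and} \qquad
   w' = t_{s+1} \backslash t_s. \]
By the invariant and Lemma~\ref{lem:affine}, we have $|w| < |w'| \le 1$.
Moreover, $|w'| < 1$ exactly when $s$ is a record. Let
\[
r = \begin{cases} |w'| & \text{if $s$ is a record,}\\
                  (1+|w|)/2 & \text{otherwise,}\end{cases}
\qquad\qquad v_{s+1} = t_{s+1}\, E(w,r).
\]
In both cases $|w| < r < 1$, so $v_{s+1}$ is defined and
$v_{s+1} \prec t_{s+1}$. We also have $v_{s+1}\, a = t_{s+1}\, w = v_s$, so the
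sequence is a ladder. By Corollary~\ref{cor:pr}, it is defined by primitive
recursion.

If $s$ is a record, then $v_{s+1} \sim t_{s+1} w' = t_s$. Given $b \in Z_B$,
choose a record $s > b$. Then $b \preceq t_s \sim v_{s+1}$ by~\eqref{eq:top}, so
the ladder is cofinal.
\end{proof}

Only the last paragraph of that proof involves an unbounded search, and it plays
no part in computing the ladder.

The second ladder follows the opposite policy. It stays level with the top, and
gains a rung only when the top rises. For later use, we allow it to inspect the
top at selected stages only.

\begin{lemma}[Patient ladder]\label{lem:patient}
Let $\gamma : \bN \to \bN$ be p.r.\ and strictly increasing, and let $j(i)$ be
the number of $k < i$ such that $t_{\gamma(k)} \prec t_{\gamma(k+1)}$. There is a
cofinal ladder $(u_j)$ in $Z_B$ such that $i \mapsto u_{j(i)}$ is p.r.\ and
$b \preceq u_{j(b+1)}$ for every $b \in Z_B$.
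\end{lemma}
\begin{proof}
Write $T_i = t_{\gamma(i)}$. We define elements $c_i \sim T_i$ by primitive
recursion, starting from $c_0 = T_0$. If $T_i \sim T_{i+1}$, let $c_{i+1} = c_i$.
Otherwise $c_i \prec T_{i+1}$, and we let
\[ c_{i+1} = T_{i+1}\, E(T_{i+1} \backslash c_i,\ 1). \]
Then $c_{i+1} \sim T_{i+1}$ and $c_{i+1}\, a = c_i$.

The function $j$ is unbounded, and it increases by one exactly in the second
case. So $u_{j(i)} = c_i$ defines a ladder. Finally, $\gamma(b+1) > b$, so
\eqref{eq:top} gives $b \preceq T_{b+1} \sim u_{j(b+1)}$.
\end{proof}

\begin{theorem}\label{thm:onedegree}
For all copies $B$ and $C$ of $\cS$ we have $B \lepr C$.
\end{theorem}
\begin{proof}
Take the patient ladder $(u_j)$ of $B$, with $\gamma$ the identity, and the
optimistic ladder $(v_j)$ of $C$. By Lemmas~\ref{lem:ladderiso}
and~\ref{lem:isos}, there is an isomorphism $h$ from $B$ onto $C$ such that
$h(u_j m) = v_j m$. It is p.r.\ on numerals by Lemma~\ref{lem:numerals}. On $Z_B$
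it is given by
\begin{equation}\label{eq:h}
h(b) = v_{j(b+1)}\,\bigl(u_{j(b+1)} \backslash b\bigr),
\end{equation}
which is a composite of p.r.\ functions.
\end{proof}

\section{Negative results about punctual isomorphism}\label{sec:negative}

\subsection{Failure of punctual categoricity}

A one-way isomorphism can ignore the gaps between records. We now show that a
two-way isomorphism must preserve them, up to p.r.\ distortion.

\begin{definition}
For an infinite set $R \subseteq \bN$, let $R^+(s)$ be the least element of $R$
that is $\ge s$. Write $R \lesssim R'$ if there is a strictly increasing p.r.\
function $p$ such that
\[ R^+(s) \le p\bigl(R'^+(p(s))\bigr) \qquad \text{for all } s. \]
Write $R \approx R'$ if $R \lesssim R'$ and $R' \lesssim R$.
\end{definition}

The inequality persists when $p$ is enlarged, and any finitely many p.r.\
functions are bounded by a strictly increasing one. It follows that $\approx$ is
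an equivalence relation.

In a copy $B$ the top does not change between $s$ and $R_B^+(s)$. Together
with~\eqref{eq:top}, this gives
\begin{equation}\label{eq:next}
R_B^+(s) = \min \{ b \in Z_B \mid t_s \prec b \}.
\end{equation}
When two copies are in play, we tell their tops apart by superscripts.

\begin{lemma}\label{lem:invariant}
If copies $B$ and $C$ of $\cS$ are punctually isomorphic, then
$R_B \approx R_C$.
\end{lemma}
\begin{proof}
Let $h : B \to C$ be a punctual isomorphism. Choose a strictly increasing p.r.\
function $p$ with $h(t^B_s) < p(s)$ and $h^{-1}(s) \le p(s)$ for all $s$. Fix $s$
and put $c = R_C^+(p(s))$. By~\eqref{eq:top} and~\eqref{eq:next},
\[ h(t^B_s) \preceq t^C_{p(s)} \prec c. \]
So $t^B_s \prec h^{-1}(c)$, and~\eqref{eq:next} yields
$R_B^+(s) \le h^{-1}(c) \le p(c)$. Thus $R_B \lesssim R_C$. The other direction
is symmetric.
\end{proof}

The operation of $\cS$ never produces an element of $Z$ higher than its first
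argument. A copy is therefore free to postpone high elements, and every pattern
of gaps occurs.

\begin{lemma}\label{lem:realize}
For every infinite p.r.\ set $R$, there is a copy $B$ of $\cS$ with
$R_B \approx R$.
\end{lemma}
\begin{proof}
List $R$ as $r_1 < r_2 < \cdots$. Code $n \in \bN$ by $2n$, and code $z \in Z$ by
$2\tuple{\code{z}, r_k}+1$ where $k = \lceil |z| \rceil$. The set of these codes
is p.r., because $r = r_k$ holds exactly when $r \in R$ and $R$ has $k$ elements
$\le r$. The operation $*$ is p.r.\ on codes, because $|zm| \le |z|$ means that
the tag of $zm$ can be found by a search bounded by the tag of $z$. All even
numbers are codes, so Lemma~\ref{lem:renumber} produces a copy $B$. In it, the
element with code $x$ receives a number between $x/2$ and $x$.

Let $\ell_k \in Z$ be the map $x \mapsto kx$. Since $k \le r_k + 1$, there is a
strictly increasing p.r.\ function $q$ such that, for all $k \ge 1$:
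\begin{itemize}
\item[(a)] every element of height $> k-1$ has number $\ge r_k$;
\item[(b)] the element $\ell_k$ has number $< q(r_k)$.
\end{itemize}

To see that $R_B \lesssim R$, fix $s$ and let $r_k = R^+(s + t_0 + 1)$. The
number $t_s$ is either $t_0$ or less than $s$, so $t_s < r_k$. By (a), the height
of $t_s$ is at most $k-1$, and so $t_s \prec \ell_k$. By~\eqref{eq:next} and (b),
\[ R_B^+(s) < q\bigl(R^+(s + t_0 + 1)\bigr). \]

To see that $R \lesssim R_B$, fix $s$ and let $r_k = R^+(s)$. We claim that the
element $R_B^+(q(s))$ has height $> k-1$. This is clear if $k = 1$. Otherwise
$r_{k-1} < s$, so (b), \eqref{eq:top} and~\eqref{eq:next} give
$\ell_{k-1} \preceq t_{q(s)} \prec R_B^+(q(s))$. By the claim and (a), we get
$R^+(s) \le R_B^+(q(s))$.
\end{proof}

\begin{theorem}\label{thm:notcat}
The structure $\cS$ is not punctually categorical.
\end{theorem}
\begin{proof}
Let $\alpha(k) = \Ack(k,k)$, and let $R$ be the range of $\alpha$. This set is
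p.r., since $\alpha$ has a p.r.\ graph and $\alpha(k) > k$. By (F2),
\[ R^+(\alpha(k)+1) = \alpha(k+1) = \Ack(k,\Ack(k+1,k)) \ge \Ack(k,\alpha(k)). \]
If we had $R \lesssim \bN$ via $p$, the left-hand side would be at most
$p(p(\alpha(k)+1))$, which contradicts (F2) for large $k$. So
$R \not\approx \bN$. By Lemma~\ref{lem:invariant}, the copies that
Lemma~\ref{lem:realize} provides for $R$ and for $\bN$ are not punctually
isomorphic.
\end{proof}

Theorems~\ref{thm:onedegree} and~\ref{thm:notcat} answer the question of Melnikov
and Ng negatively.

\subsection{The gaps are the only obstruction}

\begin{theorem}\label{thm:classification}
Two copies $B$ and $C$ of $\cS$ are punctually isomorphic if and only if
$R_B \approx R_C$. Hence the punctual isomorphism types of copies of $\cS$
correspond bijectively to the $\approx$-classes of infinite p.r.\ sets.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:invariant} and~\ref{lem:realize}, it remains to build a
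punctual isomorphism when $R_B \approx R_C$. The plan is to choose inspection
stages at which the two patient ladders gain their rungs simultaneously.

Let $p$ witness both inequalities. We enlarge it so that $p(0)$ exceeds
$\min R_B$ and $\min R_C$. The sequence $s_n = p^n(0)$ is then p.r.\ and strictly
increasing. Say that $n$ is \emph{$B$-active} if $R_B$ meets $[s_n, s_{n+1})$,
define \emph{$C$-active} likewise, and say that $n$ is \emph{active} if it is
either. The number $0$ is both $B$-active and $C$-active. If $n \ge 1$ is
$C$-active, then
\[ R_B^+(s_{n-1}) \le p\bigl(R_C^+(s_n)\bigr) < p(s_{n+1}) = s_{n+2}, \]
so one of $n-1$, $n$, $n+1$ is $B$-active. The same holds with $B$ and $C$
exchanged.

Call a maximal interval of active numbers a \emph{run}. Call a set \emph{mixed}
if it contains a $B$-active number and a $C$-active number, possibly the same
one. By the previous paragraph, every run is mixed, and so is every set of three
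consecutive active numbers.

We cut $\bN$ into consecutive finite blocks. The block that starts at $n$ is
\begin{itemize}
\item $\{n\}$, if $n$ is not active;
\item $\{n,n+1,n+2\}$, if $n, \dots, n+5$ are all active;
\item the interval from $n$ to the end of its run, otherwise.
\end{itemize}
A block of the third kind is either a whole run or follows a block of the second
kind, in which case it has at least three elements. So every block is either
mixed or contains no active number. The starting points $0 = n_0 < n_1 < \cdots$
form a p.r.\ sequence, as each is computed from the previous one by examining six
numbers. With $\gamma(i) = s_{n_i}$, we obtain
\[ t^B_{\gamma(i)} \prec t^B_{\gamma(i+1)} \iff
   t^C_{\gamma(i)} \prec t^C_{\gamma(i+1)}. \]

Apply Lemma~\ref{lem:patient} with this $\gamma$ in both copies. We get cofinal
ladders $(u_j)$ in $B$ and $(v_j)$ in $C$ with the \emph{same} counting function
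$j$. In particular, $i \mapsto u_{j(i)}$ and $i \mapsto v_{j(i)}$ are both p.r.
The isomorphism $u_j m \mapsto v_j m$ is again given on $Z_B$ by~\eqref{eq:h}, so
it is p.r. By symmetry, so is its inverse.
\end{proof}

\section{Finite dimension and one positive result}\label{sec:positive}

\subsection{Structures of finite dimension satisfy Myhill's conclusion}

The implication that fails for $\cS$ does hold when the dimension is finite, and
then it holds in every degree.

\begin{theorem}\label{thm:finite}
If $\cA$ has finite punctual dimension, then any two copies $A \eqpr B$ of $\cA$
are punctually isomorphic.
\end{theorem}

The proof is a delayed diagonalization in which a new copy imitates $A$ and $B$
in turn. Alternation of this kind is a standard tool for punctual degrees, used
for instance in the density theorem of~\cite{BKMN20}. Having p.r.\ isomorphisms
both ways lets us switch in either direction without waiting.

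\begin{proof}
Let $f : A \to B$ and $g : B \to A$ be p.r.\ isomorphisms, and suppose that $A$
and $B$ are not punctually isomorphic. Given copies $D_0, \dots, D_{N-1}$ with
$N \ge 1$, we build a copy that is punctually isomorphic to none of them.

A \emph{schedule} is a map $\pi : \bN \to \{A,B\}$. It determines isomorphisms
$\tau_s : \pi(s) \to \pi(s+1)$, namely the identity when $\pi(s) = \pi(s+1)$, and
$f$ or $g$ otherwise. Write $\tau_{s,k}$ for the composite $\pi(s) \to \pi(k)$.
The direct limit of this diagram is isomorphic to $\cA$. Its elements are classes
of pairs $\tuple{s,x}$, where $\tuple{s,x}$ and $\tuple{s',x'}$ are identified if
$\tau_{s,k}(x) = \tau_{s',k}(x')$ for $k = \max(s,s')$.

Represent each class by its least member. To evaluate an operation or a relation,
move its arguments to the largest stage that occurs among them and evaluate it
there. For an operation, then find the least equivalent pair by bounded search.
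The classes of $\tuple{0,0}, \dots, \tuple{0,n-1}$ provide $n$ representatives
below $\tuple{0,n}$. So we can renumber as in Lemma~\ref{lem:renumber} and obtain
a structure $C^\pi$ with domain $\bN$. Its operations and relations are p.r.\ in
$\pi$, by definitions that do not depend on $\pi$. We need two consequences.
\begin{itemize}
\item[(i)] If $\pi$ is p.r., then $C^\pi$ is a copy of $\cA$.
\item[(ii)] If $\pi$ is constant from $s_0$ on, then $C^\pi$ is punctually
isomorphic to $\pi(s_0)$. The isomorphism sends $\tuple{s,x}$ to
$\tau_{s,s_0}(x)$ if $s \le s_0$ and to $x$ otherwise. Its inverse sends $x$ to
the class of $\tuple{s_0,x}$.
\end{itemize}

For each $i < N$, choose $Y_i \in \{A,B\}$ that is not punctually isomorphic to
$D_i$. Let $(h_e,k_e)_{e \in \bN}$ be a computable listing of all pairs of unary
p.r.\ functions. \emph{Requirement} $(i,e)$ says that $h_e$ is not an isomorphism
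$C^\pi \to D_i$ with inverse $k_e$. All the functions involved are total, so the
requirement holds exactly when it has a finite witness. Such a witness is a point
at which $h_e$ and $k_e$ fail to be inverse, or a tuple at which $h_e$ fails to
respect the signature. Hence there is an oracle machine $W$ such that
$W^\pi(i,e)$ halts if and only if the requirement holds.

Order the requirements by the value of $Ne+i$, and start with the first one as
current. At stage $s$, with $(i,e)$ current, put $\pi(s) = Y_i$. Move on to the
next requirement if $W^\pi(i,e)$ halts within $s$ steps while querying only
$\pi(0), \dots, \pi(s)$. This defines a p.r.\ schedule, so $C^\pi$ is a copy
by~(i).

Suppose that some requirement $(i,e)$ stays current forever. By (ii), $C^\pi$ is
punctually isomorphic to $Y_i$, and therefore not to $D_i$. So the requirement
holds and $W^\pi(i,e)$ halts. We notice this at a large enough stage and move on,
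a contradiction. Thus every requirement is passed, and a requirement is passed
only if it holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:finite}, a structure with one degree and finite dimension has
dimension $1$. The structure $\cS$ has one degree by
Theorem~\ref{thm:onedegree}, and its dimension is not $1$ by
Theorem~\ref{thm:notcat}. So its dimension is infinite.
\end{proof}

\subsection{Counterexamples with prescribed degrees}

Recall that a structure is \emph{locally finite} if all of its finitely generated
substructures are finite.

\begin{corollary}
Suppose that $\cA$ has a copy and is not locally finite. Then there is a
structure $\cA'$ such that $\PR(\cA') \cong \PR(\cA)$ and every punctual degree
of $\cA'$ contains infinitely many punctual isomorphism types.
\end{corollary}
\begin{proof}
Let $\cA'$ be the disjoint union of $\cA$ and $\cS$, with a unary predicate for
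the first part. On a tuple that does not lie entirely in the part to which a
symbol belongs, an operation returns its first argument and a relation is false.

In a copy of $\cA'$ both parts are p.r.\ sets, and each contains an infinite
finitely generated substructure. Starting from the generators, $n$ rounds of
applying the operations produce at least $n$ elements. So
Lemma~\ref{lem:renumber} applies to each part. Thus, up to punctual isomorphism,
a copy of $\cA'$ is a pair consisting of a copy of $\cA$ and a copy of $\cS$. An
isomorphism between copies of $\cA'$ is a pair of isomorphisms, and it is p.r.\
exactly when both components are. The claim now follows from
Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

One-way primitive recursive isomorphisms cannot in general be merged into two-way
ones, even when they exist between all pairs of copies. The reason in $\cS$ is
simple. A cofinal ladder can be computed without delay, and a ladder can be made
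to cover each element without delay. But when the gaps between records are long,
no single ladder does both.

Our example depends on having an infinite finitely generated substructure inside
which the optimistic ladder can keep growing. We do not know whether there is a
locally finite counterexample, and in particular whether the theorem of Melnikov
and Ng on graphs extends to all relational signatures. We also use a binary
operation to read off the relative position of two elements, so signatures with
only unary functions are not covered.

Finally, the copies built in the proof of Theorem~\ref{thm:finite} are not shown
to lie in the degree of $A$ when there are several degrees. It would be good to
know whether every punctual degree of every structure contains either one or
infinitely many punctual isomorphism types.

\end{document}
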